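\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Rate Region of the $(n,n-1,n-1)$ Linear Exact-Repair Codes with Unequal Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear exact-repair codes are studied for systems in which every node has its own size and its own budget of repair traffic, and any $n-1$ of the $n$ nodes determine the data. The full $2n$-dimensional rate region is determined for every $n$. This follows from a structure theorem that holds at each finite length: any linear code can be replaced by a layered code, built from single parity checks, with the same node sizes and the same dimension, and with no more repair traffic at any node. One replacement serves all nodes and all numbers of erased symbols within a node simultaneously. The converse uses no symmetry. It attaches to the code a chain of subspaces whose dimensions give the layers. Nonlinear codes are not covered.
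\end{abstract}

\section{Introduction}

In the regenerating code model of Dimakis {\em et al.} \cite{Dimakis}, data of size $B$ is spread over $n$ nodes of size $\alpha$. Any $k$ nodes determine the data, and a lost node is rebuilt from $d$ helpers that send $\beta$ units each. Tian \cite{Tian433} found the rate region for $(n,k,d)=(4,3,3)$ under exact repair, and showed that it is strictly smaller than the cut-set region of functional repair.

Much of the problem for identical nodes has since been settled. When $k=d=n-1$, the layered codes of \cite{Layered} were proved optimal among linear codes in \cite{Prakash,Elyasi,Duursma}, and recently among all codes in \cite{Tian26}. For general $(n,k,d)$, cascade codes \cite{Cascade} provide an inner bound, and a characterization of the linear tradeoff has been announced in \cite{Linear26}.

These results describe a two-dimensional slice of the rate region, in which all nodes are alike. In practice disks and racks differ in size, links differ in speed, and some data must be restored faster than the rest. Ernvall {\em et al.} \cite{Ernvall} studied such heterogeneous systems, mainly under functional repair. For exact repair they showed that the capacity is at most that of a homogeneous system with the same average resources, and they noted that their other results do not obviously carry over. Unequal repair costs have also been considered for scalar codes, in terms of locality \cite{Kadhe,Zeh}. Averaging cannot give the answer in general, because it discards the information about which node owns which resource.

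This paper determines the whole region for linear codes when $k=d=n-1$. Node $j$ has size $\alpha_j$ and may download $\gamma_j$ symbols in total, divided among the helpers in any way. All $2n$ parameters are arbitrary, and the answer is a linear program with $O(n^2)$ variables.

The result actually proved is stronger than a rate region in two respects. First, it is exact at every finite length and over every finite field. A given linear code is replaced by a layered code of the same size, with no space-sharing, symbol extension or rounding loss. Second, the replacement is also at least as good for partial failures, in which a node loses only some of its symbols. This is the case, for example, when a node is a rack and a few of its disks fail. Thus for each node and each number of lost symbols, the worst erasure pattern of the layered code costs no more than the best pattern of the original code.

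The difficulty is that a general linear code contains no layers, and that a single layered code must satisfy all the nodes at once. The converses in \cite{Duursma,Tian26} order the nodes and bound a sum of repair messages over all of them. We instead use a chain of subspaces that does not depend on any order. It bounds the traffic of each node separately, and a short exchange argument turns these bounds into a code.

Two limitations should be stated at the outset. The converse assumes linear storage and linear repair. For $k<n-1$ the capacity is determined only up to an additive term.

Section \ref{sec:def} sets up the problem and Section \ref{sec:main} states the results. Achievability is shown in Section \ref{sec:ach} and the converse in Section \ref{sec:conv}. Section \ref{sec:end} lists what remains open.

\section{Problem Definition}
\label{sec:def}

\subsection{Linear Exact-Repair Codes with Unequal Nodes}

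Let $n\ge 2$ and $I_n=\{1,\ldots,n\}$. Let $\F$ be a finite field and $\boldsymbol{\alpha}=(\alpha_1,\ldots,\alpha_n)$ a vector of nonnegative integers. Put $V_j=\F^{\alpha_j}$ and $V=V_1\oplus\cdots\oplus V_n$. For $x\in V$, the component $x_j\in V_j$ is the content of node $j$.

\begin{definition}
An $(\boldsymbol{\alpha},B)$ code is a $B$-dimensional subspace $\cC\subseteq V$ in which no nonzero codeword is supported on a single node. Its redundancy is $\rho=\sum_j\alpha_j-B$.
\end{definition}

The support condition says that any $n-1$ nodes determine the codeword.

\begin{definition}
A failure of size $e$ at node $j$ is an $e$-dimensional subspace $D\subseteq V_j$; after the failure, the node knows only the coset $x_j+D$. It is an erasure pattern if $D$ is spanned by unit vectors, and a total failure if $D=V_j$. A repair scheme for $D$ consists of linear maps
\begin{align*}
S_i:V_i\rightarrow\F^{\beta_i},\qquad i\in I_n\setminus\{j\},
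\end{align*}
such that, for $x\in\cC$, the coset $x_j+D$ and the messages $S_ix_i$ together determine $x_j$. The traffic of the scheme is $\sum_{i\ne j}\beta_i$.
\end{definition}

Both $\beta_i$ and $S_i$ may depend on $j$ and $D$.

\begin{definition}
A pair $(\bar{\boldsymbol{\alpha}},\bar{\boldsymbol{\gamma}})$ of nonnegative vectors is achievable if for every $\epsilon>0$ there is an $(\boldsymbol{\alpha},B)$ code with $B>0$, over some finite field, in which the total failure of each node $j$ can be repaired with traffic $\gamma_j$, where
\begin{align*}
\frac{\alpha_j}{B}\le\bar\alpha_j+\epsilon,\qquad
\frac{\gamma_j}{B}\le\bar\gamma_j+\epsilon,\qquad j\in I_n.
\end{align*}
The set of achievable pairs is the rate region $\mathcal{R}$.
\end{definition}

\subsection{Notation for Layers}

A {\em layering} is a finite list of nonempty subsets of $I_n$, called blocks, with repetitions allowed. The degree of node $j$ is the number of blocks containing $j$. For $e$ at most this degree, define
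\begin{align*}
c_j(e)=\ &\text{the sum of $|A|-1$ over the $e$ smallest}\\
&\text{blocks $A$ that contain $j$}.
\end{align*}
We write $z_+=\max(z,0)$.

\subsection{Review of the Averaged Outer Bound}

Combining the averaging argument of \cite{Ernvall} with the homogeneous converse \cite{Prakash,Elyasi,Duursma,Tian26} gives $nB\le(n-1)\sum_j\alpha_j$ and
\begin{align}
m(m+1)B\le m(m-1)\sum_j\alpha_j+\sum_j\gamma_j
\label{eqn:avg}
\end{align}
for $1\le m\le n-1$. With $n=4$, $m=2$, $\alpha_j=\alpha$ and $\gamma_j=3\beta$, this is the bound $3B\le4\alpha+6\beta$ of \cite{Tian433}. These inequalities are not used in the proofs below.

\section{Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:structure}
Fix $\boldsymbol{\alpha}$, an integer $0\le B\le\sum_j\alpha_j$, and budgets $\gamma_j(e)\in[0,\infty]$ for $j\in I_n$ and $1\le e\le\alpha_j$. The following are equivalent.
\begin{enumerate}
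\item[(a)] Over some finite field there is an $(\boldsymbol{\alpha},B)$ code in which, for all $j$ and $e$, at least one failure of size $e$ at node $j$ can be repaired with traffic at most $\gamma_j(e)$.
\item[(b)] There is a layering with $\sum_j\alpha_j-B$ blocks in which each node $j$ has degree $\alpha_j$, and $c_j(e)\le\gamma_j(e)$ for all $j$ and $e$.
\item[(c)] Over every finite field with at least $\max_j\alpha_j$ elements there is an $(\boldsymbol{\alpha},B)$ code in which, for all $j$ and $e$, every erasure pattern of size $e$ at node $j$ can be repaired with traffic at most $\gamma_j(e)$.
\end{enumerate}
If only total failures have finite budgets, then the code in (c) can be taken to be a binary direct sum of single parity check codes, whose helpers send stored bits.
\end{theorem}

For nonnegative real vectors $\boldsymbol{\alpha}$ and $\boldsymbol{\gamma}$, let $\Phi(\boldsymbol{\alpha},\boldsymbol{\gamma})$ be the maximum of $\sum_{w=1}^n(w-1)m_w$ over real numbers $m_w$ and $y_{j,w}$ satisfying, for all $j,w\in I_n$,
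\begin{gather}
0\le y_{j,w}\le m_w,\qquad \sum_{i} y_{i,w}=w\,m_w,\nonumber\\
\sum_v y_{j,v}\le\alpha_j,\qquad \sum_v (v-1)y_{j,v}\le\gamma_j.
\label{eqn:lp}
\end{gather}
Here $m_w$ counts the blocks of size $w$, and $y_{j,w}$ counts those among them that contain $j$.

\begin{theorem}
\label{thm:region}
For every $n\ge2$,
\begin{align*}
\mathcal{R}=\{(\bar{\boldsymbol{\alpha}},\bar{\boldsymbol{\gamma}}):\Phi(\bar{\boldsymbol{\alpha}},\bar{\boldsymbol{\gamma}})\ge1\}.
\end{align*}
Equivalently, $\mathcal{R}$ consists of the nonnegative pairs satisfying
\begin{align}
\sum_j(a_j\bar\alpha_j+b_j\bar\gamma_j)\ge1
\label{eqn:halfspace}
\end{align}
for all $a_j,b_j\ge0$ such that
\begin{align}
\sum_{j\in A}\bigl(a_j+(|A|-1)b_j\bigr)\ge|A|-1,\quad A\subseteq I_n.
\label{eqn:dual}
\end{align}
\end{theorem}

One explicit family of bounds is the following.

\begin{corollary}
\label{cor:family}
Let $1\le m\le n-1$ and $b_1,\ldots,b_n\ge0$. Let $c$ be at least the sum of the $m-1$ largest $b_j$, and at most the sum of the $m+1$ smallest. An $(\boldsymbol{\alpha},B)$ code that repairs the total failure of each node $j$ with traffic $\gamma_j$ satisfies
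\begin{align}
mcB\le\sum_j\bigl((m-1)(c-b_j)\alpha_j+b_j\gamma_j\bigr).
\label{eqn:family}
\end{align}
\end{corollary}

The choice $b_j=1$ and $c=m+1$ is (\ref{eqn:avg}). For an unequal example, take $n=6$, $m=4$, $c=7$ and $b=(3,3,1,1,1,1)$, which gives
\begin{align*}
28B\le\sum_{j=1}^{2}(12\alpha_j+3\gamma_j)+\sum_{j=3}^{6}(18\alpha_j+\gamma_j).
\end{align*}
The layering in Table \ref{table:example} has $B=16$ and meets this bound with equality. For the same parameters, the averaged bounds give only $B\le49/3$, and the difference grows linearly when the parameters are scaled.

\begin{table}[t]
\centering
\caption{An optimal layering for $n=6$, with $B=16$.}
\label{table:example}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
node&1&2&3&4&5&6\\\hline
block 1&$\bullet$&$\bullet$&$\bullet$&&&\\
block 2&$\bullet$&$\bullet$&&$\bullet$&&\\
block 3&$\bullet$&$\bullet$&&&$\bullet$&\\
block 4&$\bullet$&$\bullet$&&&&$\bullet$\\
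block 5&$\bullet$&&$\bullet$&$\bullet$&$\bullet$&$\bullet$\\
block 6&&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$\\\hline
$\alpha_j$&5&5&3&3&3&3\\
$\gamma_j$&12&12&10&10&10&10\\\hline
\end{tabular}
\end{table}

Two variations of the model follow. The upload of node $i$ is the number of symbols it sends, summed over the total failures of the other nodes.

\begin{corollary}
\label{cor:upload}
Theorem \ref{thm:region} remains true if $\gamma_j$ bounds the upload of node $j$ instead of its download.
\end{corollary}

\begin{corollary}
\label{cor:k}
Let $1\le k\le n-1$, and let $\alpha_1\ge\cdots\ge\alpha_n$ and $\gamma_1,\ldots,\gamma_n$ be integers. Let $B_k$ be the largest dimension of a code, over any finite field, with these node sizes and these traffic budgets for total failures, in which every $k$ nodes determine the codeword. Then
\begin{align*}
B_{n-1}-(\alpha_2+\cdots+\alpha_{n-k})\le B_k\le B_{n-1}.
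\end{align*}
\end{corollary}

Theorem \ref{thm:structure} determines $B_{n-1}$ exactly. Hence $B_k$ is determined to within a factor $1+o(1)$ whenever $(n-k)\alpha_1=o(B_{n-1})$.

\section{Achievability Proof}
\label{sec:ach}

We prove that (b) implies (c). The construction is the layered code of \cite{Layered} on an arbitrary list of blocks. A Reed--Solomon transform is added inside each node, as in integrated interleaved codes.

Let a layering as in (b) be given, with $\rho$ blocks. For each $j$, list the blocks containing $j$ in nondecreasing order of size as $A_{j,1},\ldots,A_{j,\alpha_j}$. Choose distinct $\xi_1,\ldots,\xi_{\alpha_j}\in\F$, and with the convention $0^0=1$ define
\begin{align*}
u_{j,t}=\sum_{\ell=1}^{\alpha_j}\xi_\ell^{\,t-1}x_{j,\ell},\qquad 1\le t\le\alpha_j.
\end{align*}
The map $x_j\mapsto u_j$ is invertible. Assign the symbol $u_{j,t}$ to the block $A_{j,t}$. Let $\cC$ consist of the vectors for which the symbols assigned to each block sum to zero.

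The $\rho$ checks involve disjoint nonempty sets of the symbols $u_{j,t}$. They are therefore independent, and $\dim\cC=B$. A block holds at most one symbol from each node, so no nonzero codeword is supported on one node.

Suppose node $j$ loses $e$ coordinates. It downloads the other symbols of the blocks $A_{j,1},\ldots,A_{j,e}$, which number $c_j(e)$, and the checks then give $u_{j,1},\ldots,u_{j,e}$. After the surviving coordinates are subtracted, what remains is an invertible $e\times e$ Vandermonde system in the lost coordinates. This proves (c).

For total failures, only the invertibility of $x_j\mapsto u_j$ is needed. We may then take $u_j=x_j$ and $\F=\F_2$, which gives the last assertion of Theorem \ref{thm:structure}. \done

\section{Converse Proof}
\label{sec:conv}

Since (c) implies (a), it remains to prove that (a) implies (b). Fix an $(\boldsymbol{\alpha},B)$ code $\cC$.

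We may assume that $|\F|\ge n$. Indeed, replace $\F$ by a finite extension, and replace $\cC$, the failures and the maps $S_i$ by their linear extensions. This preserves all dimensions and ranks. It also preserves the conditions in Definitions 1 and 2, because each of them states that one kernel is contained in another.

\subsection{A Chain of Subspaces}

Choose distinct $\lambda_1,\ldots,\lambda_n\in\F$, and let $T:V\rightarrow V$ multiply the component in $V_j$ by $\lambda_j$. Define $\cC_0=V$ and, for $s\ge1$,
\begin{align*}
\cC_s=\{x\in V: x,Tx,\ldots,T^{s-1}x\in\cC\}.
\end{align*}
Thus $\cC_1=\cC$, and $x\in\cC_s$ if and only if $q(T)x\in\cC$ for every polynomial $q$ of degree less than $s$.

For each $j$ there is a polynomial of degree $n-1$ that equals one at $\lambda_j$ and zero at the other $\lambda_i$. Applied to $x\in\cC_n$, it gives a codeword supported on node $j$, so $x_j=0$. Hence
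\begin{align*}
V=\cC_0\supseteq\cC_1\supseteq\cdots\supseteq\cC_n=\cC_{n+1}=0.
\end{align*}

Let $P_{j,s}\subseteq V_j$ be the projection of $\cC_s$ onto node $j$, and put
\begin{align*}
p_{j,s}=\dim P_{j,s},\qquad \rho_s=\dim\cC_s-\dim\cC_{s+1}.
\end{align*}
Then $p_{j,0}=\alpha_j$, $p_{j,n}=0$, $\rho_0=\rho$ and $\rho_n=0$. For $w\in I_n$ define the integers
\begin{align}
m_w=\rho_{w-1}-\rho_w,\qquad y_{j,w}=p_{j,w-1}-p_{j,w}.
\label{eqn:my}
\end{align}

In a direct sum of single parity checks, a block of size $w$ contributes $(w-s)_+$ to $\dim\cC_s$. For such a code, (\ref{eqn:my}) recovers the block counts used in (\ref{eqn:lp}). The next proposition shows that for any linear code these numbers nearly describe a layering.

\begin{prop}
\label{prop:chain}
The numbers in (\ref{eqn:my}) satisfy
\begin{gather}
\sum_w m_w=\rho,\qquad \sum_w y_{j,w}=\alpha_j,\label{eqn:totals}\\
0\le y_{j,w}\le m_w,\label{eqn:cap}\\
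\sum_{w\le s}\sum_j y_{j,w}\le\sum_{w\le s}w\,m_w,\qquad s\in I_n,\label{eqn:dom}
\end{gather}
and (\ref{eqn:dom}) holds with equality for $s=n$.
\end{prop}

{\em Proof:} Both sums in (\ref{eqn:totals}) telescope. Also $y_{j,w}\ge0$, because $P_{j,w}\subseteq P_{j,w-1}$.

For a subspace $Q\subseteq V$ and $s\ge0$, write
\begin{align*}
r_s(Q)=\dim(Q\cap\cC_s)-\dim(Q\cap\cC_{s+1}).
\end{align*}
We claim that for any $\lambda\in\F$ and subspaces $Q,Q'$,
\begin{align}
(T-\lambda)Q\subseteq Q'\quad\Longrightarrow\quad r_{s+1}(Q)\le r_s(Q').
\label{eqn:shift}
\end{align}
To see this, let $x\in\cC_{s+1}$. Then $(T-\lambda)x\in\cC_s$. Moreover, $(T-\lambda)x\in\cC_{s+1}$ if and only if $Tx\in\cC_{s+1}$, which holds if and only if $x\in\cC_{s+2}$. Therefore $T-\lambda$ induces an injective map
\begin{align*}
\frac{Q\cap\cC_{s+1}}{Q\cap\cC_{s+2}}\longrightarrow\frac{Q'\cap\cC_s}{Q'\cap\cC_{s+1}},
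\end{align*}
and (\ref{eqn:shift}) follows.

To prove (\ref{eqn:cap}), take $Q=V$, $\lambda=\lambda_j$ and $Q'=\{x:x_j=0\}$. For every $s$ we have $\dim(Q'\cap\cC_s)=\dim\cC_s-p_{j,s}$. Hence
\begin{align*}
\rho_w=r_w(V)\stackrel{(\ref{eqn:shift})}{\le}r_{w-1}(Q')=\rho_{w-1}-y_{j,w},
\end{align*}
which is $y_{j,w}\le m_w$.

To prove (\ref{eqn:dom}), fix $s\in I_n$ and take
\begin{align*}
Q=Q'=P_{1,s}\oplus\cdots\oplus P_{n,s},\qquad\lambda=0.
\end{align*}
This subspace is invariant under $T$, since $T$ is a scalar on each $V_j$. By (\ref{eqn:shift}), $r_t(Q)$ is nonincreasing in $t$. Also $Q\supseteq\cC_s$, so $r_s(Q)=\rho_s$. It follows that
\begin{align}
\sum_jp_{j,s}-\dim\cC_s=\sum_{t=0}^{s-1}r_t(Q)\ge s\rho_s.
\label{eqn:euler}
\end{align}
Consequently
\begin{align*}
\sum_{w\le s}\sum_jy_{j,w}
&=\dim V-\sum_jp_{j,s}\\
&\stackrel{(\ref{eqn:euler})}{\le}\dim V-\dim\cC_s-s\rho_s\\
&=\sum_{t=0}^{s-1}(\rho_t-\rho_s)=\sum_{w\le s}w\,m_w.
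\end{align*}
For $s=n$ both sides of (\ref{eqn:euler}) are zero, so equality holds. \done

\subsection{A Bound on the Traffic of One Node}

The chain was defined from $\cC$ alone. It nevertheless bounds every repair scheme of every node.

\begin{prop}
\label{prop:traffic}
If a failure $D$ of size $e$ at node $j$ can be repaired with traffic $\gamma$, then
\begin{align}
\gamma\ge\sum_{s=1}^n\dim(D\cap P_{j,s})\ge\sum_{s=1}^n(e-\alpha_j+p_{j,s})_+.
\label{eqn:traffic}
\end{align}
\end{prop}

{\em Proof:} The second inequality holds because $D$ and $P_{j,s}$ are subspaces of $V_j$. We prove the first. All sums over $i$ below omit $i=j$.

Consider the subcode $\{x\in\cC:x_j\in D\}$. On it the coset $x_j+D$ is constant, so the messages $S_ix_i$ alone determine $x_j$. By linearity, $x_j$ is then a linear function of the messages. Hence there are linear maps $L_i:V_i\rightarrow V_j$, with $\sum_i\rank L_i\le\gamma$, such that
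\begin{align}
x_j=\sum_iL_ix_i\qquad\text{for all }x\in\cC\text{ with }x_j\in D.
\label{eqn:L}
\end{align}

Let $Y$ be the space of tuples $z=(z_i)_{i\ne j}$ with $z_i$ in the image of $L_i$. Then $\dim Y\le\gamma$. Put $\cY_0=Y$ and, for $s\ge1$,
\begin{align*}
\cY_s=\Bigl\{z\in Y:\sum_iq(\lambda_i)z_i=0\text{ whenever }\deg q<s\Bigr\}.
\end{align*}
The map $z\mapsto((\lambda_i-\lambda_j)z_i)_i$ is an automorphism of $Y$. For $s\ge1$, let $Z_s$ be the preimage of $\cY_{s-1}$ under it. Then $\dim Z_s=\dim\cY_{s-1}$. Explicitly, $Z_s$ consists of the $z\in Y$ such that $\sum_iq(\lambda_i)z_i=0$ for every $q$ with $\deg q<s$ and $q(\lambda_j)=0$.

Define $\sigma:Z_s\rightarrow V_j$ by $\sigma(z)=\sum_iz_i$. Every polynomial of degree less than $s$ is a constant plus a polynomial vanishing at $\lambda_j$. Thus $\ker\sigma=\cY_s$, and
\begin{align}
\rank\sigma=\dim\cY_{s-1}-\dim\cY_s.
\label{eqn:ranksigma}
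\end{align}

Now let $v\in D\cap P_{j,s}$, and choose $x\in\cC_s$ with $x_j=v$. If $\deg q<s$, then $q(T)x$ is a codeword whose $j$-th component $q(\lambda_j)v$ lies in $D$. Applying (\ref{eqn:L}) to it, with $z_i=L_ix_i$, gives
\begin{align*}
q(\lambda_j)v=\sum_iq(\lambda_i)z_i.
\end{align*}
The polynomials vanishing at $\lambda_j$ show that $z\in Z_s$, and $q=1$ shows that $\sigma(z)=v$. So the image of $\sigma$ contains $D\cap P_{j,s}$. Summing (\ref{eqn:ranksigma}) over $s$, we obtain
\begin{align*}
\sum_{s=1}^n\dim(D\cap P_{j,s})\le\dim\cY_0\le\gamma,
\end{align*}
as required. \done

\subsection{Converse Proof of Theorem \ref{thm:structure}}

Create $\rho$ empty sets, and give the label $w$ to $m_w$ of them for each $w\in I_n$. For each $j$ and $w$, put node $j$ into $y_{j,w}$ distinct sets with label $w$. This is possible by (\ref{eqn:totals}) and (\ref{eqn:cap}), and node $j$ then lies in exactly $\alpha_j$ sets. The size of a set need not yet equal its label $w(A)$.

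Let $\tilde c_j(e)$ be the sum of $w(A)-1$ over the $e$ sets of smallest label that contain $j$. Node $j$ lies in $\alpha_j-p_{j,s}$ sets of label at most $s$. Therefore exactly $(e-\alpha_j+p_{j,s})_+$ of those $e$ sets have label greater than $s$. Summing over $s$, and using (a) and Proposition \ref{prop:traffic},
\begin{align}
\tilde c_j(e)=\sum_{s=1}^n(e-\alpha_j+p_{j,s})_+\le\gamma_j(e).
\label{eqn:nominal}
\end{align}

We now make every size equal to its label without increasing any $\tilde c_j(e)$. Define
\begin{align*}
\Delta_s=\sum_{A:\,w(A)\le s}\bigl(|A|-w(A)\bigr).
\end{align*}
By Proposition \ref{prop:chain},
\begin{align}
\Delta_s\le0\quad\text{for all }s\in I_n,\qquad\Delta_n=0.
\label{eqn:invariant}
\end{align}
Call a set overfull if $|A|>w(A)$, and underfull if $|A|<w(A)$.

Suppose some set is overfull, and choose an overfull set $A$ with the smallest label. Since $\Delta_{w(A)}\le0$, there is an underfull set $A'$ with $w(A')\le w(A)$. Then $|A'|<|A|$, so some node belongs to $A$ but not to $A'$. Move that node from $A$ to $A'$.

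The move preserves every degree. It increases no $\tilde c_j(e)$, because the moved node exchanges one label for a label that is no larger.

The move also preserves (\ref{eqn:invariant}). It changes $\Delta_s$ only for $w(A')\le s<w(A)$, and there it adds one. For such $s$, before the move, no set of label at most $s$ was overfull and $A'$ was underfull. Hence $\Delta_s$ was at most $-1$.

Finally, the move lowers $\sum_A(|A|-w(A))_+$ by one. After finitely many moves, then, no set is overfull. Because $\Delta_n=0$, no set is underfull either.

The sets now form a layering with $\rho$ blocks and degrees $\alpha_j$, in which $c_j(e)=\tilde c_j(e)$. By (\ref{eqn:nominal}), this layering satisfies (b). \done

\subsection{Proofs of Theorem \ref{thm:region} and the Corollaries}

{\em Theorem \ref{thm:region}:} The polytope $\{z\in[0,1]^n:\sum_jz_j=w\}$ is the convex hull of the indicator vectors of the $w$-subsets of $I_n$. Apply this to $(y_{j,w}/m_w)_j$ whenever $m_w>0$. It shows that $\Phi(\boldsymbol{\alpha},\boldsymbol{\gamma})$ is the maximum of $\sum_A(|A|-1)t_A$ over $t_A\ge0$, indexed by the nonempty subsets of $I_n$, subject to
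\begin{align}
\sum_{A\ni j}t_A\le\alpha_j,\qquad\sum_{A\ni j}(|A|-1)t_A\le\gamma_j.
\label{eqn:packing}
\end{align}
By linear programming duality, $\Phi$ is the minimum of $\sum_j(a_j\alpha_j+b_j\gamma_j)$ over nonnegative $a_j,b_j$ satisfying (\ref{eqn:dual}). This proves that the two descriptions of $\mathcal{R}$ agree. It also shows that $\Phi$ is continuous, nondecreasing and positively homogeneous.

Given a code, take the layering from Theorem \ref{thm:structure}, and let $t_A$ be the multiplicity of $A$ in it. Then (\ref{eqn:packing}) holds, and
\begin{align*}
\sum_A(|A|-1)t_A=\sum_j\alpha_j-\rho=B.
\end{align*}
Thus $B\le\Phi(\boldsymbol{\alpha},\boldsymbol{\gamma})$. Dividing by $B$ and letting $\epsilon\rightarrow0$ gives $\Phi\ge1$ on $\mathcal{R}$.

Conversely, suppose $\Phi(\bar{\boldsymbol{\alpha}},\bar{\boldsymbol{\gamma}})\ge1$, and let $(t_A)$ be optimal. Use $\lfloor Nt_A\rfloor$ copies of each block $A$ in the construction of Section \ref{sec:ach}. The resulting code has $\alpha_j\le N\bar\alpha_j$, $\gamma_j\le N\bar\gamma_j$ and $B\ge N-n2^n$. Letting $N\rightarrow\infty$ shows that the pair is achievable. \done

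{\em Corollary \ref{cor:family}:} By the choice of $c$, every block $A$ satisfies
\begin{align*}
(|A|-m)\Bigl(\sum_{j\in A}b_j-c\Bigr)\ge0.
\end{align*}
Summing over the layering from Theorem \ref{thm:structure} gives
\begin{align*}
\sum_jb_j\bigl(\gamma_j-(m-1)\alpha_j\bigr)\ge c\Bigl(\sum_j\alpha_j-m\rho\Bigr).
\end{align*}
Substituting $\rho=\sum_j\alpha_j-B$ yields (\ref{eqn:family}). \done

{\em Corollary \ref{cor:upload}:} In the layered code, each node uploads exactly as much as it downloads. This gives achievability.

For the converse, write (\ref{eqn:L}) for the total failure of node $j$ as $x_j=\sum_{i\ne j}L_{i,j}x_i$. Let $H$ be the square block matrix with identity diagonal blocks and with $-L_{i,j}$ in block row $j$ and block column $i$. Since $\cC\subseteq\ker H$, the kernel of the transpose $H^{\mathsf T}$ has dimension at least $B$. Its elements satisfy
\begin{align*}
x_i=\sum_{j\ne i}L_{i,j}^{\mathsf T}x_j.
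\end{align*}
This kernel is therefore a code in which node $i$ is repaired with traffic $\sum_{j\ne i}\rank L_{i,j}$. That is at most the upload of node $i$ in $\cC$, so Theorem \ref{thm:region} applies. \done

{\em Corollary \ref{cor:k}:} The upper bound is immediate. For the lower bound, put $\delta=\alpha_2+\cdots+\alpha_{n-k}$, and assume $B_{n-1}>\delta$, as otherwise there is nothing to prove. Take a code $\cC$ of dimension $B_{n-1}$ over a field with more than $\binom nk$ elements.

For each $k$-set $K$, let $N_K$ be the space of codewords vanishing on $K$. Among the other $n-k$ nodes, the largest is determined by the rest. Hence $\dim N_K\le\delta$.

Suppose a subspace $U\subseteq\cC$ meets every $N_K$ trivially and has dimension less than $B_{n-1}-\delta$. The $\binom nk$ spaces $U+N_K$ are proper subspaces of $\cC$, and by the size of the field they do not cover it. Any vector outside them extends $U$ to a larger subspace with the same property.

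Starting from $U=0$, we reach dimension $B_{n-1}-\delta$. Every $k$ nodes determine a codeword of this subcode, and the subcode inherits the repair schemes of $\cC$. \done

\subsection{Remarks on the Method}

The chain $(\cC_s)$ is a standard object of linear system theory. If $\cC$ is the kernel of a parity check matrix $H$, the labels above are the observability indices of the pair $(H,T)$; see \cite{Kailath}. The monotonicity of $\rho_s$ is the classical fact underlying those indices. The new ingredients are the node-by-node statements in Propositions \ref{prop:chain} and \ref{prop:traffic}, and their use in producing a code. Iterated subspace constructions were used for the homogeneous converse in \cite{Prakash,Elyasi,Duursma}.

The exchange step cannot be omitted. For the repetition code with $n=3$ and $\alpha_j=1$, we have $\cC_2=0$, so $m_1=m_2=1$ and $y_{j,2}=1$ for every $j$. Initially all three nodes lie in the set with label $2$, and the set with label $1$ is empty. One move leaves two nodes holding copies of the symbol, while the third stores zero.

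\section{Conclusion}
\label{sec:end}

For linear codes in which any $n-1$ nodes determine the data, the achievable node sizes and repair costs are exactly those of layered codes. This holds for arbitrary unequal nodes, at every finite length, and for all total and partial single-node failures together. The rate region is a polyhedron that does not depend on the field, and binary single parity checks attain all of it.

We have not proved that nonlinear codes obey the same region. The bounds (\ref{eqn:avg}) hold for them by \cite{Tian26}. However, the proof of (\ref{eqn:dom}) relies on the projections $P_{j,s}$ being invariant under $T$, and we know no entropic substitute for this. Two further questions are left open: the exact heterogeneous region for $k<n-1$, and the region under upload and download budgets imposed together.

\end{document}
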